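\documentclass[3p,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\tilde\alpha_n}

\begin{document}
\begin{frontmatter}

\title{\bf A short proof of honesty and adaptivity for risk based empirical Bayes credible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the risk based empirical Bayes credible balls of Szab\'o, van der Vaart
and van Zanten in the signal-in-white-noise model. These authors showed that the
balls are honest and rate adaptive for the $L^2$-loss over Sobolev classes of
regularity $\beta\in[D,2D]$. We give a short, self-contained proof of their theorem.
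It rests on an elementary second moment inequality for sums with monotone weights,
which controls the estimated bias, the stochastic error of the posterior mean and
the posterior radius for all values of the hyper-parameter at once. The procedure is
unchanged and the constants become smaller. In particular, the factor by which the
ball is inflated no longer depends on $D$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A credible set is a reliable statement of uncertainty for a frequentist only if it
also covers the true parameter. In nonparametric problems this is delicate to
verify, because the prior is tuned on the same data that determine the center and
the radius of the set. We study the question for the observation
$X=(X_1,X_2,\ldots)$ given by
\begin{align}
X_i=\theta_{0,i}+n^{-1/2}Z_i,\qquad i=1,2,\ldots,\label{def: model}
\end{align}
with independent standard normal $Z_i$, and with $\theta_0$ in one of the Sobolev balls
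\[
S^{\beta}(M)=\Big\{\theta\in\ell^2:\ \sum_i i^{2\beta}\theta_i^2\le M\Big\},
\qquad \beta\in[D,2D].
\]
A sequence of random balls is \emph{honest} if its coverage is asymptotically at
least $1-\gamma$, uniformly over the union of these classes, which is $S^D(M)$. It
is \emph{rate adaptive} if on each $S^\beta(M)$ its radius is, with high
probability, at most a multiple of the minimax rate $n^{-\beta/(1+2\beta)}$. The two
requirements are compatible on $[D,2D]$, but not on a longer interval starting at
$D$; see \cite{JudLam}, \cite{RobVaart} and \cite{BullNickl}.

Szab\'o, van der Vaart and van Zanten \cite{SzVZ} asked whether credible balls can
meet both. They gave counterexamples for the marginal likelihood empirical Bayes and
the hierarchical Bayes methods. Then, building on \cite{RobVaart}, they proposed to
increase the regularity of the prior until the estimated bias of the posterior mean
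reaches the order of the posterior spread. Their main theorem
\cite[Theorem 2.3]{SzVZ} states that the resulting balls are honest and rate
adaptive. This is the theorem that we reprove; the counterexamples are not treated
here. Related coverage results, under a ``polished tail'' condition on the truth,
can be found in \cite{SzVZ2} and \cite{SnVaart}.

The proof in \cite{SzVZ}, the only one known to us, confines the selected
hyper-parameter to a deterministic interval. To this end the bias estimator is
viewed as a process in the hyper-parameter and is bounded by chaining, which requires
estimates of its derivative, its intrinsic metric and the covering numbers. Uniform
bounds for the posterior radius and the centered posterior mean are imported from
\cite{SzVZ2}.

We use monotonicity in the coordinate $i$ instead. Every random quantity that has to
be controlled is, or is dominated by, a sum of independent variables with weights
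that are monotone in $i$. Such a sum is a mixture of partial sums, and a bound that
is \emph{linear} in the variance is preserved under mixing. One maximal inequality
for partial sums therefore covers all hyper-parameters, including the one chosen by
the data. It remains only to read off what happens at the point where the estimated
bias crosses its threshold.

These tools are classical. The bound for partial sums is a case of the
H\'ajek--R\'enyi inequality \cite{HajRen}, which we prove by a martingale argument in
the manner of Chow \cite{Chow}; its linear boundary is that of Dubins and Savage
\cite{DubSav}. The principle that ordered smoothers behave like spectral cut-offs goes
back to Kneip \cite{Kneip}, and Beran and D\"umbgen \cite{BerDum} used uniform risk
estimation over monotone shrinkage factors to construct confidence sets. Bounds for an
ordered process minus a multiple of its variance are obtained, by chaining, in
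\cite[Lemma 2]{Golubev} and \cite{BelYang}. The comparison of the bias with one half
and twice the threshold, and the deterministic bias bounds, are adapted from
\cite{SzVZ}. What we add is the reduction of the whole theorem to two applications of
one second moment inequality.

In Section \ref{sec: Main} we recall the procedure and state the theorem. Section
\ref{sec: Coverage} derives it from a lemma on uniform bounds, which is proved in
Section \ref{sec: Uniform}.

\subsection{Notation}
We write $\|\cdot\|$ for the $\ell^2$-norm, $\vee$ and $\wedge$ for maximum and
minimum, and set $\inf\emptyset=\infty$. The law of \eqref{def: model} is
$\PP_{\theta_0}$. Throughout
\[
\eps_n(\alpha)=n^{-\alpha/(1+2\alpha)},\qquad
N_\alpha=n^{1/(1+2\alpha)}=n\eps_n^2(\alpha),\qquad
\delta_n=\eps_n^2(2D).
\]
Note that $\eps_n$ is decreasing and that $\eps_n^2(\alpha)=N_\alpha^{-2\alpha}$. All
$o(1)$ terms are deterministic. Neither they nor the meaning of ``large $n$'' depend
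on $\theta_0$ or on $\alpha\in[D,2D]$.

\section{Main result}\label{sec: Main}

\subsection{Model}
For $\alpha>0$ the prior is $\Pi_\alpha=\bigotimes_i N(0,i^{-1-2\alpha})$. By conjugacy
\begin{align}
\Pi_\alpha(\cdot\,|X)=\bigotimes_{i=1}^\infty N\Big(v_i(\alpha)X_i,\frac{v_i(\alpha)}{n}\Big),
\qquad
v_i(\alpha)=\frac{n}{i^{1+2\alpha}+n}=\frac{1}{1+(i/N_\alpha)^{1+2\alpha}}.
\label{eq: post}
\end{align}
Let $\hat\theta_{n,\alpha}$ be the posterior mean and, for $\gamma\in(0,1)$, let
$r_{n,\gamma}(\alpha)$ be the non-random radius determined by
\[
\Pi_\alpha\big(\theta:\ \|\theta-\hat\theta_{n,\alpha}\|\le r_{n,\gamma}(\alpha)\,\big|\,X\big)=1-\gamma .
\]
With $w_i(\alpha)=(1-v_i(\alpha))^2$, the centered posterior mean and the squared bias are
\[
W_n(\alpha)=\big(n^{-1/2}v_i(\alpha)Z_i\big)_{i\ge1},\qquad
B_n^2(\alpha)=\sum_{i=1}^\infty w_i(\alpha)\theta_{0,i}^2 .
\]
The weights $v_i(\alpha)$ decrease in $i$, the weights $w_i(\alpha)$ increase in $i$,
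and both lie in $[0,1]$.

\subsection{Risk based empirical Bayes method}
The following construction is that of \cite{SzVZ}. Put
$k_n=\lfloor n^{2/(1+4D)}\rfloor$ and
\[
\hat B_{n,k_n}^2(\alpha)=\sum_{i=1}^{k_n}w_i(\alpha)\Big(X_i^2-\frac1n\Big),\qquad
B_{n,k_n}^2(\alpha)=\sum_{i=1}^{k_n}w_i(\alpha)\theta_{0,i}^2,
\]
so that the first quantity is an unbiased estimator of the second. Given $C_1>0$, let
\[
C_0=\frac{(1+4D)^2}{2}\log\frac{25}{C_1^2\gamma}\ \vee\ 0,\qquad
\alpha_n^*=\Big(2D-\frac{C_0}{\log n}\Big)\vee D,
\]
and select the hyper-parameter
\begin{align}
\ta=\inf\big\{\alpha\ge D:\ \hat B_{n,k_n}^2(\alpha)\ge C_1^2\eps_n^2(\alpha)\big\}\wedge\alpha_n^*.
\label{def: estimator}
\end{align}
(We write the rule in squared form, as in the proofs of \cite{SzVZ}, because
$\hat B_{n,k_n}^2$ can be negative.) The credible ball with inflation factor $L$ is
\[
\hat C_n^R(L)=\big\{\theta:\ \|\theta-\hat\theta_{n,\ta}\|<L\,r_{n,\gamma}(\ta)\big\}.
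\]

\begin{theorem}\label{thm: Coverage}
Let $D,M,C_1>0$ and $\gamma\in(0,1)$. For every $L>1+\sqrt{M+2C_1^2}$,
\begin{align}
\liminf_{n\to\infty}\ \inf_{\theta_0\in\cup_{\beta\in[D,2D]}S^\beta(M)}
\PP_{\theta_0}\big(\theta_0\in\hat C_n^R(L)\big)\ge1-\gamma/2.\label{eq: honest}
\end{align}
Moreover, for every $\beta\in[D,2D]$,
\begin{align}
\liminf_{n\to\infty}\ \inf_{\theta_0\in S^\beta(M)}
\PP_{\theta_0}\big(r_{n,\gamma}(\ta)\le K_\beta\, n^{-\beta/(1+2\beta)}\big)\ge1-\gamma/2,
\label{eq: adaptive}
\end{align}
where
\[
K_\beta=\sqrt{1+1/D}\,\Big[(2M/C_1^2)^{1/(2+4\beta)}\vee e^{C_0/(1+2D)^2}\Big].
\]
\end{theorem}

\begin{proof}
See Section \ref{sec: Coverage}.
\end{proof}

\begin{remark}\label{rem: compare}
Theorem 2.3 of \cite{SzVZ} asserts \eqref{eq: honest} and \eqref{eq: adaptive} with
$1-\gamma$ on the right, for
\[
L\ge\sqrt{8(1+3^{1+4D})}\,\Big(\sqrt6+\sqrt{2(C_1^2+M)}\Big),
\]
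and with $K_\beta$ replaced by $K=\sqrt{3+2/D}\,\exp\big(2c/(1/2+2D)^2\big)$, where
$c=(1/2+\beta)\log(2M/C_1^2)\vee C_0$. Every such $L$ exceeds $1+\sqrt{M+2C_1^2}$.
Since $1/(2+4\beta)=(1/2+\beta)/(1+2\beta)^2$ and $c\ge0$, we also have
$K_\beta\le\sqrt{1+1/D}\,e^{c/(1+2D)^2}\le K$. Thus Theorem \ref{thm: Coverage}
contains the original statement with its explicit constants.
\end{remark}

\subsection{Discussion}
Three observations keep the proof short. First, the error of the bias estimator is
bounded by a fraction of the threshold plus a fraction of the squared bias itself,
for all $\alpha\le\alpha_n^*$ simultaneously. Hence there is no need to locate
$\ta$. Second, since $v_i^2\le v_i$, the squared norm of the centered posterior mean
is dominated by the very random variable of which $r_{n,\gamma}^2(\alpha)$ is a
quantile, so that one bound serves for both. Third, a single deterministic bound on
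the bias gives coverage when $\ta=D$ and the adaptive rate when $\ta<\alpha_n^*$.

The only result used without proof is the maximal inequality for nonnegative
supermartingales \cite{Ville}: for such a process $(Y_m)_{m\ge0}$ one has
$\PP(\sup_mY_m\ge1)\le\EE Y_0$.

\section{Proof of Theorem \ref{thm: Coverage}}\label{sec: Coverage}

The probabilistic part of the argument is contained in the next lemma.

\begin{lemma}\label{lem: uniform}
For large $n$ and all $\alpha\in[D,2D]$,
\begin{align}
(1-o(1))\,\eps_n(\alpha)\le r_{n,\gamma}(\alpha)\le\sqrt{1+1/D}\;\eps_n(\alpha).\label{eq: radius}
\end{align}
Furthermore, for large $n$ and every $\theta_0\in\ell^2$, there is an event of
$\PP_{\theta_0}$-probability at least $1-\gamma/2-1/\log n$ on which, for all
$\alpha\in[D,\alpha_n^*]$,
\begin{align}
\|W_n(\alpha)\|&\le(1+o(1))\,r_{n,\gamma}(\alpha),\label{eq: W}\\
\big|\hat B_{n,k_n}^2(\alpha)-B_{n,k_n}^2(\alpha)\big|
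&\le\tfrac13\big(C_1^2\eps_n^2(\alpha)+B_{n,k_n}^2(\alpha)\big).\label{eq: Bhat}
\end{align}
\end{lemma}

\begin{proof}
See Section \ref{sec: Uniform}.
\end{proof}

We need two deterministic bounds. For $\alpha,\beta\in[D,2D]$ we have
$2\beta\le2+4\alpha$, so that
$w_i(\alpha)\le1\wedge(i/N_\alpha)^{2+4\alpha}\le(i/N_\alpha)^{2\beta}$. Hence
\begin{align}
B_n^2(\alpha)\le MN_\alpha^{-2\beta}\qquad\text{for }\theta_0\in S^\beta(M).\label{eq: bias}
\end{align}
Next, $\log\big(\eps_n(\alpha)/\eps_n(2D)\big)=(2D-\alpha)\log n/\big((1+2\alpha)(1+4D)\big)$.
For large $n$ we have $(2D-\alpha_n^*)\log n=C_0$, and therefore
\begin{align}
e^{C_0/(1+4D)^2}\le\frac{\eps_n(\alpha_n^*)}{\eps_n(2D)}\le e^{C_0/(1+2D)^2}.\label{eq: cap}
\end{align}

From now on we work on the event of Lemma \ref{lem: uniform}. By
\eqref{def: estimator} and continuity in $\alpha$, the difference
$\hat B_{n,k_n}^2(\ta)-C_1^2\eps_n^2(\ta)$ is nonpositive if $\ta>D$ and nonnegative
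if $\ta<\alpha_n^*$. Inserting this in \eqref{eq: Bhat} gives
\begin{align}
B_{n,k_n}^2(\ta)&\le2C_1^2\eps_n^2(\ta)&&\text{if }\ta>D,\label{eq: up}\\
B_{n,k_n}^2(\ta)&\ge\tfrac12C_1^2\eps_n^2(\ta)&&\text{if }\ta<\alpha_n^*.\label{eq: low}
\end{align}

\subsection{Proof of assertion \eqref{eq: honest}}
Let $\theta_0\in S^D(M)$. If $\ta=D$, then \eqref{eq: bias} with $\beta=D$ gives
$B_n^2(\ta)\le M\eps_n^2(\ta)$. If $\ta>D$, we add to \eqref{eq: up} the tail bound
\[
\sum_{i>k_n}\theta_{0,i}^2\le M(k_n+1)^{-2D}\le M\delta_n\le M\eps_n^2(\ta).
\]
In both cases $B_n^2(\ta)\le(M+2C_1^2)\eps_n^2(\ta)$. By \eqref{eq: radius} and
\eqref{eq: W},
\[
\|\hat\theta_{n,\ta}-\theta_0\|\le\|W_n(\ta)\|+B_n(\ta)
\le\Big(1+\sqrt{M+2C_1^2}+o(1)\Big)\,r_{n,\gamma}(\ta),
\]
which is smaller than $L\,r_{n,\gamma}(\ta)$ for large $n$.

\subsection{Proof of assertion \eqref{eq: adaptive}}
Let $\theta_0\in S^\beta(M)$. If $\ta=\alpha_n^*$, then
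$\eps_n(\ta)\le e^{C_0/(1+2D)^2}\eps_n(\beta)$ by \eqref{eq: cap}. If
$\ta<\alpha_n^*$, then \eqref{eq: low} and \eqref{eq: bias} give
\[
\tfrac12C_1^2\eps_n^2(\ta)\le M\big(n\eps_n^2(\ta)\big)^{-2\beta},
\quad\text{that is,}\quad
\eps_n(\ta)\le(2M/C_1^2)^{1/(2+4\beta)}\eps_n(\beta).
\]
In both cases the upper bound in \eqref{eq: radius} yields
$r_{n,\gamma}(\ta)\le K_\beta\,\eps_n(\beta)$. \qed

\section{Proof of Lemma \ref{lem: uniform}}\label{sec: Uniform}

We apply the following inequality twice.

\begin{lemma}\label{lem: monotone}
Let $\xi_1,\xi_2,\ldots$ be a finite or infinite sequence of independent, centered
variables with finite variances $\sigma_i^2$, and let $a,b>0$. With probability at
least $1-1/(ab)$,
\[
\Big|\sum_{i=1}^kc_i\xi_i\Big|\le b+a\sum_{i=1}^kc_i\sigma_i^2
\qquad\text{for all $k$ and all }1\ge c_1\ge\cdots\ge c_k\ge0 .
\]
\end{lemma}

\begin{proof}
Put $S_m=\sum_{i\le m}\xi_i$ and $u_m=b+a\sum_{i\le m}\sigma_i^2$. Because $u_m$ is
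nondecreasing and
\[
\frac{\sigma_m^2}{u_m^2}\le\frac{\sigma_m^2}{u_{m-1}u_m}=\frac1{au_{m-1}}-\frac1{au_m},
\]
the process $Y_m=S_m^2/u_m^2+1/(au_m)$ is a nonnegative supermartingale, with
$Y_0=1/(ab)$. So with probability at least $1-1/(ab)$ we have $|S_m|\le u_m$ for all
$m$. On this event, summation by parts (with $c_{k+1}=0$) gives
\[
\Big|\sum_{i=1}^kc_i\xi_i\Big|=\Big|\sum_{m=1}^k(c_m-c_{m+1})S_m\Big|
\le\sum_{m=1}^k(c_m-c_{m+1})u_m=c_1b+a\sum_{i=1}^kc_i\sigma_i^2.\qedhere
\]
\end{proof}

\subsection{Proof of assertions \eqref{eq: radius} and \eqref{eq: W}}
Define
\[
Q_n(\alpha)=\frac1n\sum_{i=1}^\infty v_i(\alpha)Z_i^2,\qquad
q_n(\alpha)=\frac1n\sum_{i=1}^\infty v_i(\alpha).
\]
Then $\|W_n(\alpha)\|^2\le Q_n(\alpha)$, and \eqref{eq: post} shows that
$\PP\big(Q_n(\alpha)\le r_{n,\gamma}^2(\alpha)\big)=1-\gamma$. Comparing the sum with
an integral we find $N_\alpha I-1\le nq_n(\alpha)\le N_\alpha I$, where
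\[
I=\int_0^\infty\frac{dx}{1+x^{1+2\alpha}}=\int_0^1\frac{1+x^{2\alpha-1}}{1+x^{2\alpha+1}}\,dx .
\]
The first expression is at most $1+1/(2\alpha)$, and the second, obtained by
substituting $1/x$ for $x$ on $(1,\infty)$, is at least $1$. Since
$N_\alpha\ge n^{1/(1+4D)}$ for $\alpha\in[D,2D]$,
\begin{align}
(1-o(1))\,\eps_n^2(\alpha)\le q_n(\alpha)\le\big(1+1/(2D)\big)\,\eps_n^2(\alpha).\label{eq: q}
\end{align}

Apply Lemma \ref{lem: monotone} with $\xi_i=Z_i^2-1$, $c_i=v_i(\alpha)$,
$a=1/\log n$ and $b=(\log n)^2$, and let $k\to\infty$. With probability at least
$1-1/\log n$ we obtain, for all $\alpha\in[D,2D]$,
\begin{align}
\Big|\frac{Q_n(\alpha)}{q_n(\alpha)}-1\Big|
\le\frac{(\log n)^2}{n^{1/(1+4D)}-1}+\frac{2}{\log n}=:\eta_n\to0.\label{eq: Q}
\end{align}
As soon as $1/\log n<\gamma\wedge(1-\gamma)$, an interval that contains $Q_n(\alpha)$
with this probability also contains its $(1-\gamma)$-quantile. Thus
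$|r_{n,\gamma}^2(\alpha)/q_n(\alpha)-1|\le\eta_n$. Together with \eqref{eq: q} this
proves \eqref{eq: radius}, and on the event \eqref{eq: Q} it gives
$\|W_n(\alpha)\|^2\le Q_n(\alpha)\le(1+o(1))\,r_{n,\gamma}^2(\alpha)$, which is
\eqref{eq: W}.

\subsection{Proof of assertion \eqref{eq: Bhat}}
The variables $\xi_i=X_i^2-1/n-\theta_{0,i}^2$ are independent and centered, with
variances $\sigma_i^2=4\theta_{0,i}^2/n+2/n^2$. Since $k_n/n^2\le\delta_n^2$,
\[
\sum_{i=1}^{k_n}w_i(\alpha)\sigma_i^2\le\frac4nB_{n,k_n}^2(\alpha)+2\delta_n^2 .
\]
Apply Lemma \ref{lem: monotone} to the reversed sequence $\xi_{k_n},\ldots,\xi_1$,
along which the weights $w_i(\alpha)$ decrease, with $a=2/(\gamma\delta_n)$ and
$b=\delta_n$. With probability at least $1-\gamma/2$ we obtain, for all $\alpha$,
\begin{align}
\big|\hat B_{n,k_n}^2(\alpha)-B_{n,k_n}^2(\alpha)\big|
\le\frac{5\delta_n}{\gamma}+\frac{8}{\gamma n\delta_n}B_{n,k_n}^2(\alpha).\label{eq: raw}
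\end{align}
For $\alpha\le\alpha_n^*$, the lower bound in \eqref{eq: cap} and the definition of
$C_0$ give $C_1^2\eps_n^2(\alpha)\ge25\delta_n/\gamma$. So the first term on the
right is at most $C_1^2\eps_n^2(\alpha)/5$. The coefficient of the second is at most
$1/3$ for large $n$, because $n\delta_n=n^{1/(1+4D)}\to\infty$. This proves
\eqref{eq: Bhat}. The event in Lemma \ref{lem: uniform} is the intersection of
\eqref{eq: Q} and \eqref{eq: raw}. \qed

\begin{thebibliography}{99}

\bibitem{BelYang}
{\sc Bellec, P.~C., and Yang, D.}
The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers.
arXiv:1905.12517 (2019).

\bibitem{BerDum}
{\sc Beran, R., and D\"umbgen, L.}
Modulation of estimators and confidence sets.
{\em Ann. Statist. 26} (1998), 1826--1856.

\bibitem{BullNickl}
{\sc Bull, A.~D., and Nickl, R.}
Adaptive confidence sets in $L^2$.
{\em Probab. Theory Related Fields 156} (2013), 889--919.

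\bibitem{Chow}
{\sc Chow, Y.~S.}
A martingale inequality and the law of large numbers.
{\em Proc. Amer. Math. Soc. 11} (1960), 107--111.

\bibitem{DubSav}
{\sc Dubins, L.~E., and Savage, L.~J.}
A Tchebycheff-like inequality for stochastic processes.
{\em Proc. Nat. Acad. Sci. U.S.A. 53} (1965), 274--275.

\bibitem{Golubev}
{\sc Golubev, Y.}
On universal oracle inequalities related to high-dimensional linear models.
{\em Ann. Statist. 38} (2010), 2751--2780.

\bibitem{HajRen}
{\sc H\'ajek, J., and R\'enyi, A.}
Generalization of an inequality of Kolmogorov.
{\em Acta Math. Acad. Sci. Hungar. 6} (1955), 281--283.

\bibitem{JudLam}
{\sc Juditsky, A., and Lambert-Lacroix, S.}
Nonparametric confidence set estimation.
{\em Math. Methods Statist. 12} (2003), 410--428.

\bibitem{Kneip}
{\sc Kneip, A.}
Ordered linear smoothers.
{\em Ann. Statist. 22} (1994), 835--866.

\bibitem{RobVaart}
{\sc Robins, J., and van der Vaart, A.~W.}
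Adaptive nonparametric confidence sets.
{\em Ann. Statist. 34} (2006), 229--253.

\bibitem{SnVaart}
{\sc Sniekers, S., and van der Vaart, A.~W.}
Adaptive Bayesian credible sets in regression with a Gaussian process prior.
{\em Electron. J. Stat. 9} (2015), 2475--2527.

\bibitem{SzVZ2}
{\sc Szab\'o, B., van der Vaart, A.~W., and van Zanten, J.~H.}
Frequentist coverage of adaptive nonparametric Bayesian credible sets.
{\em Ann. Statist. 43} (2015), 1391--1428.

\bibitem{SzVZ}
{\sc Szab\'o, B., van der Vaart, A.~W., and van Zanten, J.~H.}
Honest Bayesian confidence sets for the $L^2$-norm.
{\em J. Statist. Plann. Inference 166} (2015), 36--51.
Numbering follows arXiv:1311.7474.

\bibitem{Ville}
{\sc Ville, J.}
{\em \'Etude critique de la notion de collectif.}
Gauthier-Villars, Paris, 1939.

\end{thebibliography}
\end{document}
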